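\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gpos}{G^{+}}

\begin{document}

\title[Least common multiples and Garside groups]{Least common multiples and
the classifying spaces of Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Charney, Meier and Whittlesey proved that a Garside group has a finite
$K(\pi,1)$, whose universal cover is the flag complex of a Cayley graph. We
show that each finite part of this flag complex is contracted by a single
simplicial map, given by least common multiples. This proves their theorem
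directly from the definition, with no normal forms, Morse theory or
curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to give a short proof of the following theorem
of Charney, Meier and Whittlesey \cite{cmw}.

\begin{main}
Every Garside group has a finite $K(\pi,1)$.
\end{main}

Garside groups, which go back to Dehornoy and Paris \cite{dp}, include the
braid groups and the other Artin groups of finite type. Such a group $G$ is
partially ordered by divisibility, any two elements $g,h$ have a least upper
bound $g\vee h$, and a finite interval $\D=[1,\Delta]$ generates $G$. (The
definition is recalled in \S\ref{sec:garside}.) The chains that lie in
translates of $\D$ form a simplicial complex $\X$. The group acts on $\X$
freely with finite quotient, and the point is to show that $\X$ is
contractible.

Given a finite subcomplex $K$ of $\X$, we choose an ascending edge path
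$c_0,\dots,c_n$ that starts below all the vertices of $K$ and ends above them
all. The formula
\[
H(g,j)=g\vee c_j
\]
then defines a simplicial homotopy $K\times[0,n]\to\X$ from the inclusion to
a constant map. This is the entire argument (Theorem~\ref{thm:complex}).
Since $\X$ is the complex used in \cite{cmw}, we obtain the same
$K(\pi,1)$, with the same dimension and the same free resolution
(Corollary~\ref{cor:resolution}).

For Artin groups of finite type, the construction of $\X$ is due to Bestvina
\cite{best}, Brady \cite{brady}, and Brady and Watt \cite{bw}. The proof in
\cite{cmw} follows Bestvina. It uses greedy normal forms to split $\X$ as the
product of $\R$ and a coset complex, and contracts the coset complex by
studying the descending links of a Morse function. It also quotes the fact
that $G$ is torsion-free, which here is a consequence. Dehornoy and Lafont
\cite{dl} independently built finite free resolutions, using word reversing
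and inductively defined contracting homotopies. Ozornova \cite{oz} treats
complexes like $G\backslash\X$ by discrete Morse theory. There are also
approaches through nonpositive curvature: Huang and Osajda \cite{ho} show
that $G$ acts geometrically on a Helly graph, and Haettel \cite{hae} shows
that $\X$ carries an injective metric.

The shortest earlier proof that we know, and the closest to ours, is that of
Witzel \cite[\S3]{witzel}, which is set in the wider context of Ore
categories. He compares $\X$ with the order complex of the whole poset $G$,
which is contractible. The missing intervals are attached in order of length,
and greedy heads are used to show that no attachment changes the homotopy
type. Our homotopy stays inside $\X$, so there is no second complex, no
filtration, and no link or open interval to analyze.

The ingredients of our proof are familiar. The contraction of a poset by
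$g\le g\vee c\ge c$ is Quillen's \cite[\S1]{quillen}. The principle that a
semilattice operation on a path-connected space kills its homotopy groups is
old (see \cite{brown} and \cite{taylor}), and lattice operations on geometric
realizations are central to \cite{hae}. Lemma~\ref{lem:join} is a form of the
standard fact that $\D$ is closed under least common multiples and
complements \cite{deh}. Our contribution is the observation that Quillen's
contraction never leaves $\X$ if $c$ is moved one edge at a time. We have not
found this argument in the literature. It relies only on Ore's embedding
theorem and on textbook topology.

\section{Garside groups and least common multiples}\label{sec:garside}

We use the same definition as \cite{cmw}, and we prove the few consequences
that we need.

An \emph{atom} of a monoid $M$ is an element other than $1$ that is not a
product of two elements other than $1$. The monoid is \emph{atomic} if each
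$m\in M$ is a product of atoms and the number of factors in such a product
has a finite maximum $\|m\|$. In an atomic monoid, $ab=1$ forces $a=b=1$.
Otherwise the products $(ab)^n$ would give arbitrarily long expressions
for~$1$.

\begin{defn}[Garside monoid]
A \emph{Garside monoid} is an atomic, left and right cancellative monoid
$\gpos$ with the following two properties.
\begin{enumerate}
\item On each side, every pair of elements has a least common multiple and a
greatest common divisor.
\item Some element $\Delta$ has the same set $\D$ of left divisors as of right
divisors, and $\D$ is finite and generates $\gpos$.
\end{enumerate}
We count $1$ as an element of $\D$.
\end{defn}

Ore's theorem \cite[\S1.10]{cp} states that a cancellative monoid in which
any two elements have a common left multiple embeds in a group, each of whose
elements has the form $a^{-1}b$ with $a$ and $b$ in the monoid. The group $G$
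obtained in this way from a Garside monoid $\gpos$ is a \emph{Garside group}.

For $g,h\in G$ write $g\le h$ if $h\in g\gpos$. This is a partial order, since
$1$ is the only invertible element of $\gpos$, and it is invariant under left
multiplication. The translates of $\D$ are intervals:
\[
a\D=\{g\in G\mid a\le g\le a\Delta\}.
\]

\begin{lem}\label{lem:order}
Let $g,h\in G$.
\begin{enumerate}
\item The elements $g$ and $h$ have a common lower bound and a least upper
bound $g\vee h$.
\item If $g\le h$, then $g\Delta\le h\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $g^{-1}h=a^{-1}b$ with $a,b\in\gpos$, and put $x=ga^{-1}$. Then
$g=xa$ and $h=xb$, so $x$ is a lower bound. The least common right multiple
$m$ of $a$ and $b$ satisfies $a\gpos\cap b\gpos=m\gpos$. Hence
$g\gpos\cap h\gpos=xm\gpos$, which says that $xm$ is the least upper bound.

(2) If $\mu\in\D$, then $\mu^{-1}\Delta$ is a right divisor of $\Delta$, so it
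lies in $\D$. Applying this twice gives
$\Delta^{-1}\mu\Delta=(\mu^{-1}\Delta)^{-1}\Delta\in\D$. Since $\D$ generates
$\gpos$, we have $\Delta^{-1}\gpos\Delta\subseteq\gpos$. So if
$g^{-1}h\in\gpos$, then $(g\Delta)^{-1}h\Delta\in\gpos$.
\end{proof}

The next lemma is what keeps our homotopy inside $\X$.

\begin{lem}\label{lem:join}
If $g\in a\D$ and $h\in c\D$, then $g\vee h\in(a\vee c)\D$.
\end{lem}

\begin{proof}
Since $a\le g$ and $c\le h$, we have $a\vee c\le g\vee h$. By
Lemma~\ref{lem:order}(2), $g\le a\Delta\le(a\vee c)\Delta$ and
$h\le c\Delta\le(a\vee c)\Delta$. Therefore $g\vee h\le(a\vee c)\Delta$.
\end{proof}

\section{The $K(\pi,1)$ complex}\label{sec:complex}

Let $\X$ be the simplicial complex with vertex set $G$ whose simplices are the
finite chains $g_0<\dots<g_k$ that are contained in some translate $a\D$. Such
a chain is contained in $g_0\D$, because $g_k\le a\Delta\le g_0\Delta$. Left
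multiplication gives a simplicial action of $G$ on $\X$ that preserves the
order of the vertices. The Main Theorem is contained in the following
statement.

\begin{thm}\label{thm:complex}
The complex $\X$ is contractible, $G$ acts freely on it, and $G\backslash\X$
is a finite $K(G,1)$.
\end{thm}

\begin{proof}
Let $K$ be a nonempty finite subcomplex of $\X$. By Lemma~\ref{lem:order}(1),
its vertices have a lower bound $c_0$ and an upper bound $z$. Since $\D$
generates $\gpos$, we can write $z=c_0\mu_1\cdots\mu_n$ with $\mu_j\in\D$. Put
$c_j=c_0\mu_1\cdots\mu_j$.

Give $K\times[0,n]$ the usual prism triangulation determined by the order on
the vertices. Its simplices are the faces of the simplices
\[
\{(g_0,j),\dots,(g_i,j),\ (g_i,j+1),\dots,(g_k,j+1)\},
\]
where $g_0<\dots<g_k$ is a simplex of $K$, $0\le i\le k$ and $0\le j<n$. The
vertex map $H(g,j)=g\vee c_j$ sends this simplex to the chain
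\[
g_0\vee c_j\le\dots\le g_i\vee c_j\le g_i\vee c_{j+1}\le\dots\le
g_k\vee c_{j+1}.
\]
Since $g_0,\dots,g_k\in g_0\D$ and $c_j,c_{j+1}\in c_j\D$,
Lemma~\ref{lem:join} puts this chain in $(g_0\vee c_j)\D$. Thus $H$ is a
simplicial map $K\times[0,n]\to\X$. For every vertex $g$ of $K$ we have
$H(g,0)=g$ and $H(g,n)=z$, so the inclusion of $K$ in $\X$ is null-homotopic.
Any map from a sphere to $\X$ has its image in a finite subcomplex, and is
therefore null-homotopic. By Whitehead's theorem
\cite[Theorem~4.5]{hatcher}, $\X$ is contractible.

An element of $G$ that preserves a simplex fixes its least vertex, and so is
trivial. Hence $G$ permutes the simplices freely, and $\X\to G\backslash\X$ is
the universal covering of a CW complex with fundamental group $G$. Each orbit
of simplices contains exactly one simplex with least vertex $1$. This simplex
is a subset of the finite set $\D$, so $G\backslash\X$ has finitely many
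cells.
\end{proof}

\begin{rem}\label{rem:flag}
In a simplex $g_0<\dots<g_k$ of $\X$ we have $g_j\in g_i\D$ whenever $i<j$.
So its vertices are pairwise adjacent in the Cayley graph of $G$ with respect
to $\D-\{1\}$. Conversely, a finite set of pairwise adjacent vertices of that
graph is a chain $g_0<\dots<g_k$ with $g_k\in g_0\D$, and so is a simplex.
Thus $\X$ is the flag complex of the Cayley graph, and
Theorem~\ref{thm:complex} is Theorem~3.1 of \cite{cmw}.
\end{rem}

The description of the cells in \cite{cmw} can now be read off. Let $\D_k$ be
the set of $k$-tuples $[\mu_1|\cdots|\mu_k]$ of elements of $\D-\{1\}$ whose
product lies in $\D$. The set $\D_0$ consists of the empty tuple.

\begin{cor}\label{cor:resolution}
The $k$-cells of $G\backslash\X$ are indexed by $\D_k$, and its dimension is
$d=\|\Delta\|$. Consequently $G$ is torsion-free, and the trivial module $\Z$
has a free resolution
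\[
0\to\Z G^{|\D_d|}\to\dots\to\Z G^{|\D_1|}\to\Z G\to\Z\to0 .
\]
\end{cor}

\begin{proof}
The $k$-cells correspond to the chains $1=g_0<\dots<g_k\le\Delta$, and these
correspond to the elements of $\D_k$ by $\mu_i=g_{i-1}^{-1}g_i$. A longest
such chain ends at $\Delta$ and has every $\mu_i$ an atom, so its length is
$\|\Delta\|$. The resolution is the augmented simplicial chain complex of
$\X$. Finally, a group with a finite-dimensional $K(\pi,1)$ is torsion-free
\cite[Proposition~2.45]{hatcher}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows what the homotopy looks like, and the second shows
how little of the definition it uses.

\begin{exmp}[Free abelian groups]
Let $G=\Z^r$, let $\gpos$ consist of the vectors with nonnegative entries, and
let $\Delta=(1,\dots,1)$. Then $\D=\{0,1\}^r$, and $\X$ is the triangulation
of $\R^r$ that cuts each unit cube into $r!$ simplices around its main
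diagonal. The operation $\vee$ is the coordinatewise maximum. If $c(t)$ is the
piecewise linear path with $c(j)=c_j$, then our homotopy is
$H(x,t)=\max(x,c(t))$. The orthant with corner $c(t)$ moves upward and pushes
$K$ ahead of it, until all of $K$ sits at the corner.
\end{exmp}

\begin{exmp}[Infinite intervals]
In the proof of Theorem~\ref{thm:complex}, the finiteness of $\D$ was used
only in the last sentence. Atomicity served only to exclude invertible
elements other than $1$, and greatest common divisors were never used. So
$G\backslash\X$ is still a $K(G,1)$ if $\D$ is infinite, and even if $\gpos$
has no atoms, provided that $1$ is its only invertible element. For instance,
the proof applies without change to the discrete group $G=\R$, with
$\gpos=[0,\infty)$ and $\D=[0,1]$.
\end{exmp}

\end{document}
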